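\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\U}{\mathbin{\mathbf{U}}}
\newcommand{\Si}{\mathbin{\mathbf{S}}}
\newcommand{\LTL}{\mathit{LTL}}
\newcommand{\pLTL}{\mathit{pLTL}}
\newcommand{\Var}{\mathit{Var}}
\newcommand{\sff}{\mathit{sf}}
\newcommand{\af}{\mathit{af}}
\newcommand{\init}{\mathit{init}}
\newcommand{\nxt}{\mathit{next}}
\newcommand{\rank}{\mathit{rank}}
\newcommand{\Bool}{\mathbb{B}(\varphi)}
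\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\step}[1]{\xrightarrow{#1}}

\title{A Short Direct Translation from LTL with Past\\ to Deterministic Rabin Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Azzopardi, Lidell, and Piterman that
linear temporal logic with past translates directly to deterministic Rabin
automata with doubly exponentially many states and exponentially many pairs.
The proof rests on one observation. Label each position of a word with truth
values for the subformulae, subject only to the one-step expansion laws, and
read the values of the until-subformulae as a binary number in which inner
subformulae are the more significant digits. Then the correct labelling is
eventually smaller than every other one. It therefore suffices to compare the
labellings that affirm the formula with those that deny it, and deterministic
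co-B\"uchi automata of a single kind can make this comparison. The resulting
automaton also carries an equivalent parity condition, and its reachable part is
only singly exponential in the number of past operators.
\end{abstract}

\section{Introduction}

Automata over infinite words have long been the main algorithmic tool for linear
temporal logic ($\LTL$), the specification language introduced by
Pnueli~\cite{pnueli}. Non-deterministic automata suffice for ordinary model
checking, but the standard algorithms for synthesis and for probabilistic
verification work with deterministic ones. The traditional way to obtain these
is to build a B\"uchi automaton for the formula and to apply the determinization
theorem of Safra~\cite{safra} or its refinement by Piterman~\cite{piterman}. The
result has doubly exponential size, which cannot be avoided~\cite{kupferman}.
Nearly all the difficulty of this route lies in the determinization theorem.

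Esparza, K\v{r}et\'insk\'y, and Sickert~\cite{eks} showed how to do without that
theorem. In their direct translation, states consist of formulae, which an
``after-function'' updates as letters are read. Their Master Theorem reduces
satisfaction to three kinds of simple conditions. One guesses which least
fixed-point subformulae hold infinitely often and which greatest fixed-point
subformulae hold almost always, and each guess is verified on formulae rewritten
according to the other.

Past operators make specifications more natural~\cite{glory} and can make them
exponentially shorter~\cite{markey}. Azzopardi, Lidell, and Piterman~\cite{alp}
extended the direct translation to $\LTL$ with past ($\pLTL$). For a formula
with $n$ future and propositional nodes and $m$ past nodes, they obtain a
deterministic Rabin automaton with $2^{2^{O(n+m)}}$ states and at most $2^n$
pairs. They record the history by switching past operators between weak and
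strong forms. Much of their proof, which takes more than twenty statements,
shows that this switching is compatible with the rewrites of the Master Theorem.
Lidell and Piterman~\cite{lp} recently simplified the after-function and derived
translations to limit-deterministic and parity automata, keeping both kinds of
rewriting.

In this paper we prove the theorem of~\cite{alp} with neither kind. We consider
all labellings of a word by truth values that obey the one-step expansion laws.
An incorrect labelling can first go wrong in only one way: it keeps asserting an
until-formula that has become false forever. Consequently, for a suitable
numerical rank, the correct labelling is the unique labelling of least rank. No
guess has to be verified. A word satisfies the formula exactly when, for some
bound on the rank, there is a labelling within the bound that affirms the
formula and none that denies it.

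Our contribution is this decomposition and the translation that follows from it,
with at most $2^{2^{2n+m+2}}$ states and $2^n$ pairs. The translation is direct
in the manner of~\cite{eks,alp}: states are tuples of formulae up to
propositional equivalence, successors are given by an after-function, and no
B\"uchi automaton for the formula is built or determinized. The proof consists
of three short lemmata, and the only outside result it uses is K\"onig's lemma.
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:labellings} introduces
labellings and Section~\ref{sec:after} the after-function.
Section~\ref{sec:ranks} presents the decomposition, which takes the place of the
Master Theorem, and Section~\ref{sec:dra} turns it into an automaton.
Section~\ref{sec:discussion} compares the argument with earlier work and credits
the ideas that it borrows. All proofs are given in the appendices.

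\section{Preliminaries}
\label{sec:prelim}

\subsection{Infinite Words and \texorpdfstring{$\omega$}{Omega}-automata}

A \emph{word} over a finite alphabet $\Sigma$ is an infinite sequence
$w = \sigma_0, \sigma_1, \dots$ of letters. A \emph{deterministic automaton} has
a finite set of states $Q$, an initial state $q_0$, a transition function
$\delta : Q \times \Sigma \to Q$, and an acceptance condition. Its \emph{run} on
$w$ is the sequence $q_0, q_1, \dots$ with $q_{t+1} = \delta(q_t, \sigma_t)$.

A \emph{co-B\"uchi} automaton (DCA) has a set of \emph{rejecting} states, and
accepts if the run visits this set finitely often. A \emph{Rabin} automaton
(DRA) has a set of pairs $(A,B)$ of subsets of $Q$, and accepts if for some pair
the run visits $A$ finitely often and $B$ infinitely often. A \emph{parity}
automaton assigns a natural number, its priority, to each state, and accepts if
the largest priority seen infinitely often is even.

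We use K\"onig's lemma in its usual form: a finitely branching rooted tree with
infinitely many nodes has an infinite branch.

\subsection{Linear Temporal Logic with Past}
\label{sec:pltl}

The formulae of $\pLTL$ are built from $\top$, $\bot$, and atomic propositions
with the connectives $\neg, \land, \lor$, the \emph{future} operators $\X$ and
$\mathbf{U}$, and the \emph{past} operators $\Y$ and $\mathbf{S}$. They are
evaluated at positions $t \geq 0$ of words whose letters are sets of
propositions. The connectives have their usual meaning, and
\begin{align*}
(w,t) &\models p &&\text{iff } p \in \sigma_t,\\
(w,t) &\models \X\psi &&\text{iff } (w,t+1) \models \psi,\\
(w,t) &\models \Y\psi &&\text{iff } t > 0 \text{ and } (w,t-1) \models \psi,\\
(w,t) &\models \psi \U \xi &&\text{iff for some } r \geq t,\ (w,r) \models \xi
  \text{ and } (w,s) \models \psi \text{ for all } s \in [t,r),\\
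(w,t) &\models \psi \Si \xi &&\text{iff for some } r \leq t,\ (w,r) \models \xi
  \text{ and } (w,s) \models \psi \text{ for all } s \in (r,t].
\end{align*}
We abbreviate $(w,0) \models \varphi$ to $w \models \varphi$. The language
$\mathcal{L}(\varphi)$ consists of the words over $2^{\Var(\varphi)}$ that
satisfy $\varphi$, where $\Var(\varphi)$ is the set of propositions in
$\varphi$. Past and future operators may be nested freely, and negation is
unrestricted.

The further operators allowed in~\cite{alp} are abbreviations:
\begin{align*}
\F\psi &\coloneqq \top \U \psi, &
\psi \mathbin{\mathbf{W}} \xi &\coloneqq \neg(\neg\xi \U (\neg\psi \land \neg\xi)), &
\psi \mathbin{\mathbf{M}} \xi &\coloneqq \xi \U (\psi \land \xi),\\
\G\psi &\coloneqq \neg\F\neg\psi, &
\psi \mathbin{\mathbf{R}} \xi &\coloneqq \neg(\neg\psi \U \neg\xi), &
\tilde{\Y}\psi &\coloneqq \neg\Y\neg\psi.
\end{align*}
The past operators $\mathbf{O}, \mathbf{H}, \tilde{\mathbf{S}}, \mathbf{B},
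\tilde{\mathbf{B}}$ are defined like $\F, \G, \mathbf{W}, \mathbf{M},
\mathbf{R}$, respectively, with $\mathbf{S}$ in place of $\mathbf{U}$.

For the rest of the paper, fix a formula whose syntax tree has $n$ future and
propositional nodes and $m$ past nodes, and let $\varphi$ be the result of
expanding its abbreviations. Let $\sff(\varphi)$ be the set of subformulae of
$\varphi$ that are propositions or are rooted with a temporal operator. Each
abbreviation introduces exactly one temporal operator, and repeating an operand
creates no new subformula. Hence $\sff(\varphi)$ contains at most $n$
propositions and future formulae, and at most $m$ past formulae. We fix an
enumeration of $\sff(\varphi)$ in which every formula comes after its proper
subformulae.

Let $\Bool$ be the set of Boolean combinations of elements of $\sff(\varphi)$.
It contains all subformulae of $\varphi$. A \emph{valuation} is a map
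$v : \sff(\varphi) \to \{0,1\}$. We extend it to $\Bool$ by the truth tables,
identifying $0$ with $\bot$ and $1$ with $\top$. For $\zeta \in \Bool$, let
$\sem{\zeta}$ be the set of valuations with $v(\zeta) = 1$. As in~\cite{eks},
two formulae are \emph{propositionally equivalent}, written $\zeta \sim \zeta'$,
if $\sem{\zeta} = \sem{\zeta'}$. There are at most $2^{n+m}$ valuations, and so
at most $2^{2^{n+m}}$ equivalence classes.

\section{Encoding the Past and the Future}
\label{sec:labellings}

A valuation is a claim about which subformulae hold at some position. We tie the
claims at neighbouring positions together by the expansion laws of the temporal
operators, and impose nothing else.

\begin{definition}[Local conditions]
\label{def:local}
The formula $\init \in \Bool$ is the conjunction of $\neg\Y\psi$ for all
$\Y\psi \in \sff(\varphi)$ and of $(\psi \Si \xi) \leftrightarrow \xi$ for all
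$\psi \Si \xi \in \sff(\varphi)$. For a valuation $v$, the formula
$\nxt(v) \in \Bool$ is the conjunction of
\begin{align*}
v(\X\psi) &\leftrightarrow \psi
  && \text{for all } \X\psi \in \sff(\varphi),\\
v(\psi \U \xi) &\leftrightarrow \bigl(v(\xi) \lor (v(\psi) \land (\psi \U \xi))\bigr)
  && \text{for all } \psi \U \xi \in \sff(\varphi),\\
\Y\psi &\leftrightarrow v(\psi)
  && \text{for all } \Y\psi \in \sff(\varphi),\\
(\psi \Si \xi) &\leftrightarrow \bigl(\xi \lor (\psi \land v(\psi \Si \xi))\bigr)
  && \text{for all } \psi \Si \xi \in \sff(\varphi),
\end{align*}
where each term $v(\cdot)$ stands for the constant $\top$ or $\bot$. A valuation
$v$ \emph{matches} a letter $\sigma$ if
$\sigma = \{p \in \Var(\varphi) \mid v(p) = 1\}$. We write $v \step{\sigma} v'$
if $v$ matches $\sigma$ and $v' \in \sem{\nxt(v)}$.
\end{definition}

\begin{definition}[Labellings]
A \emph{labelling} of a word $w = \sigma_0, \sigma_1, \dots$ is a sequence of
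valuations $\lambda = \lambda_0, \lambda_1, \dots$ such that
$\lambda_0 \in \sem{\init}$ and $\lambda_t \step{\sigma_t} \lambda_{t+1}$ for
all $t$.
\end{definition}

Define $\tau_t(\theta) = 1$ iff $(w,t) \models \theta$, for
$\theta \in \sff(\varphi)$. The same equivalence then holds for all
$\theta \in \Bool$. The conditions of Definition~\ref{def:local} follow at once
from the semantics, so $\tau$ is a labelling of $w$. We call it the \emph{true
labelling}. In general there are others.

\begin{example}
\label{ex:labellings}
Let $\gamma = p \land \Y q$ and $\varphi = \G\F\gamma$. The until-subformulae
are $\theta_1 = \F\gamma$ and $\theta_2 = \F\neg\theta_1$, and
$\varphi = \neg\theta_2$. A word on which $\gamma$ holds infinitely often has
two labellings, in which $(\theta_1,\theta_2)$ has the constant value $(1,0)$ or
$(1,1)$. The first is the true one. Any other word has three labellings, with
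eventual values $(0,1)$, $(1,0)$, and $(1,1)$. Again the first is the true one.
The second wrongly claims $\varphi$ at position $0$.
\end{example}

Once its operands are labelled correctly, a past formula is labelled correctly
too, because its recurrence starts from a known value at position $0$. The
recurrence for until has no such starting value, and it is the only source of
errors.

\begin{lemma}
\label{lem:first}
Let $\lambda \neq \tau$ be a labelling of $w$, and let $\theta$ be the first
formula in the enumeration of $\sff(\varphi)$ on which $\lambda$ and $\tau$
differ at some position. Then $\theta$ is an until-formula, and
$\lambda_t(\theta) = 1$ and $\tau_t(\theta) = 0$ for all sufficiently large $t$.
\end{lemma}

\section{The after-function for Boolean Combinations}
\label{sec:after}

Suppose that $\zeta$ describes the claims under consideration at the current
position. The after-function describes the claims that can follow them once a
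letter has been read.

\begin{definition}[The after-function]
For $\zeta \in \Bool$ and a letter $\sigma$, let
\[
\af(\zeta,\sigma) \coloneqq
\bigvee \{\, \nxt(v) \mid v \in \sem{\zeta} \text{ and } v \text{ matches } \sigma \,\},
\]
where the empty disjunction is $\bot$.
\end{definition}

All that we need about this function is the following restatement of its
definition:
\begin{equation}
\label{eq:af}
\sem{\af(\zeta,\sigma)} =
\{\, v' \mid v \step{\sigma} v' \text{ for some } v \in \sem{\zeta} \,\}.
\end{equation}
In particular, $\af$ is well defined on equivalence classes, and it is monotone:
$\sem{\zeta} \subseteq \sem{\eta}$ implies
$\sem{\af(\zeta,\sigma)} \subseteq \sem{\af(\eta,\sigma)}$.

\begin{example}
For the formula of Example~\ref{ex:labellings},
\[
\af(\theta_1 \land \neg\theta_2 \land \neg\Y q,\ \{q\}) \sim
\theta_1 \land \neg\theta_2 \land \Y q.
\]
The claims about the future are carried forward, and the conjunct $\Y q$
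remembers the letter just read.
\end{example}

\section{Ranks and the Decomposition Theorem}
\label{sec:ranks}

Lemma~\ref{lem:first} says that the first error of a labelling eventually puts a
$1$ where the true labelling has a $0$. It says nothing about the later formulae
in the enumeration. We therefore compare valuations lexicographically, so that
the later formulae do not matter.

\begin{definition}[Ranks]
Let $\theta_1, \dots, \theta_k$ be the until-formulae in $\sff(\varphi)$, in the
order of the enumeration; thus $k \leq n$. The \emph{rank} of a valuation $v$
and of a labelling $\lambda$ are
\[
\rank(v) \coloneqq \sum_{i=1}^{k} v(\theta_i)\, 2^{k-i},
\qquad
\rank(\lambda) \coloneqq \limsup_{t \to \infty} \rank(\lambda_t).
\]
\end{definition}

Ranks are integers in $[0, 2^k)$, and $\rank(\lambda) \leq j$ means that
$\rank(\lambda_t) \leq j$ for all sufficiently large $t$.

\begin{lemma}
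\label{lem:rank}
Every labelling $\lambda \neq \tau$ of $w$ satisfies
$\rank(\lambda) > \rank(\tau)$.
\end{lemma}

For $\chi \in \{\varphi, \neg\varphi\}$ and $0 \leq j < 2^k$, let $L_{\chi,j}$
be the set of words that have a labelling $\lambda$ with $\lambda_0(\chi) = 1$
and $\rank(\lambda) \leq j$. As $j$ grows, the true labelling is the first to be
admitted. A word thus enters the languages for $\varphi$ before those for
$\neg\varphi$ exactly when it satisfies $\varphi$.

\begin{theorem}[The Decomposition Theorem]
\label{thm:decomposition}
$\displaystyle \mathcal{L}(\varphi) =
\bigcup_{0 \leq j < 2^k} \bigl( L_{\varphi,j} \setminus L_{\neg\varphi,j} \bigr)$.
\end{theorem}

\begin{example}
In Example~\ref{ex:labellings}, every word has a labelling of rank $2$ that
affirms $\varphi$ and a labelling of rank $3$ that denies it. If $\gamma$ holds
only finitely often, there is also one of rank $1$ that denies it. Hence
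$\mathcal{L}(\varphi) = L_{\varphi,2} \setminus L_{\neg\varphi,2}$.
\end{example}

\section{From \texorpdfstring{$\pLTL$}{pLTL} to DRA}
\label{sec:dra}

We construct a DCA for each language $L_{\chi,j}$. Each term of the union in
Theorem~\ref{thm:decomposition} then becomes one Rabin pair. In this section,
formulae in states stand for their propositional equivalence classes.

\subsection{Verifying a Bound on the Rank}

Let $\beta_j \in \Bool$ be the Boolean combination of
$\theta_1, \dots, \theta_k$ that is satisfied by exactly the valuations of rank
at most $j$. The DCA $\mathcal{C}_{\chi,j}$ over $2^{\Var(\varphi)}$ has as
states the pairs $\langle \eta, \zeta \rangle$ of formulae in $\Bool$. Its
initial state is $\langle \init \land \chi, \bot \rangle$, a state is rejecting
if $\zeta \sim \bot$, and
\[
\delta(\langle \eta, \zeta \rangle, \sigma) \coloneqq
\begin{cases}
\langle \af(\eta,\sigma),\ \af(\eta,\sigma) \land \beta_j \rangle & (\zeta \sim \bot)\\
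\langle \af(\eta,\sigma),\ \af(\zeta,\sigma) \land \beta_j \rangle & (\text{otherwise}).
\end{cases}
\]
The first component follows all partial labellings that begin by claiming
$\chi$. The second follows those among them that have respected the bound $j$
since the last restart, and it restarts from the first component when none is
left. Since $\af$ is monotone, induction on the length of the input shows that
every reachable state satisfies
\begin{equation}
\label{eq:inv}
\sem{\zeta} \subseteq \sem{\eta} \cap \sem{\beta_j}.
\end{equation}

\begin{lemma}
\label{lem:dca}
The automaton $\mathcal{C}_{\chi,j}$ recognizes $L_{\chi,j}$.
\end{lemma}

\subsection{The Rabin Automaton}

\begin{theorem}
\label{thm:rabin}
Let $\mathcal{A}(\varphi)$ be the synchronous product of the automata
$\mathcal{C}_{\chi,j}$ for $\chi \in \{\varphi, \neg\varphi\}$ and
$0 \leq j < 2^k$. Let $A_j$ be the set of its states whose
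$\mathcal{C}_{\varphi,j}$-component is rejecting, and $B_j$ the set of those
whose $\mathcal{C}_{\neg\varphi,j}$-component is rejecting. With the pairs
$(A_j, B_j)$ for $0 \leq j < 2^k$, the automaton $\mathcal{A}(\varphi)$ is a DRA
that recognizes $\mathcal{L}(\varphi)$.
\end{theorem}

Counting states gives the result of~\cite{alp}.

\begin{corollary}
\label{cor:size}
For every $\pLTL$ formula with $n$ future and propositional nodes and $m$ past
nodes, the construction above yields an equivalent DRA with at most
$2^{2^{2n+m+2}}$ states and at most $2^n$ Rabin pairs.
\end{corollary}

The construction has two further properties, neither of which is needed for
Corollary~\ref{cor:size}.

\begin{corollary}
\label{cor:parity}
The Rabin condition of $\mathcal{A}(\varphi)$ can be replaced by an equivalent
parity condition with at most $2^{k+1}+1$ priorities, without changing states or
transitions.
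\end{corollary}

\begin{proposition}
\label{prop:past}
At most $2^{(m+2)2^{2n+1}}$ states of $\mathcal{A}(\varphi)$ are reachable.
\end{proposition}

\section{Discussion}
\label{sec:discussion}

We have obtained the direct translation from $\pLTL$ to DRA by comparing
labellings according to rank. The bound of $2^{2^{2n+m+2}}$ states is below the
bound $2^{2^{3n+2m+4}}$ computed in~\cite{alp}, and the bound on the number of
pairs is the same. Two choices account for the shorter proof. First, states may
both assert and deny subformulae. The history can then be stored as ordinary
truth values, which removes the weakening of past operators and the automaton
that tracks weakening conditions. Second, we run the same automata for $\varphi$
and for $\neg\varphi$. This removes the two families of rewrites in the Master
Theorem and the induction that justifies their dependence on each other. The
Master Theorem of~\cite{alp} is a statement about those rewrites, and we neither
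use nor reprove it.

Most of our ingredients are known. Labellings are the Hintikka sequences of the
classical tableau~\cite{glory,vw} with the eventuality conditions left out, and
equation~\eqref{eq:af} says that $\af$ is the subset construction on the graph
of that tableau. Where the after-function of~\cite{alp} takes a disjunction over
sets of past subformulae, ours takes one over valuations. The argument for
Lemma~\ref{lem:first} is the usual one for the uniqueness of the accepting
tableau run. In particular, Morgenstern and Schneider~\cite{ms10} point out that
the until recurrence has at most two solutions, and related fixed-point
arguments appear in~\cite{pw}. The automaton $\mathcal{C}_{\chi,j}$ is the
breakpoint construction of Miyano and Hayashi~\cite{mh}, in the form used for
the first premise of the Master Theorem in~\cite{eks,alp}. The idea of
classifying words by the limit behaviour of subformulae comes from~\cite{eks}.
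What we add, and have not found elsewhere, is Lemma~\ref{lem:rank} and the
resulting Theorem~\ref{thm:decomposition}.

Several other translations avoid Safra's construction. Morgenstern and
Schneider~\cite{ms08,ms10} determinize the tableau, with its B\"uchi conditions,
by a procedure for automata whose runs never merge. We use this non-confluence
property only in Proposition~\ref{prop:past}. Esparza, Rubio, and
Sickert~\cite{ers} first bring a future formula into a normal form with limited
fixed-point alternation. Lidell and Piterman~\cite{lp} reach parity automata for
$\pLTL$ through limit-deterministic automata and a further
determinization~\cite{ekrs}. Closest in shape to our decomposition is the work
of Ehlers and Khalimov~\cite{ek}, who use automata for a future formula and for
its negation to build a chain of co-B\"uchi languages. Their chain is canonical,
and each level is computed from the previous one with the help of an automaton
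for the residual languages. Our languages are not canonical, but each is defined
outright by a bound on the rank.

Our aim has been a simple proof, and we make no claim about performance in
practice. Taken literally, the construction tracks every subformula at every
position, whereas the rewriting approach drops subformulae that have become
irrelevant. It would be useful to know whether ranks can be combined with such
simplifications.

\appendix

\section{Details on the State Spaces}

We first count all states of $\mathcal{A}(\varphi)$.

\begin{proof}[Proof of Corollary~\ref{cor:size}]
By Theorem~\ref{thm:rabin}, $\mathcal{A}(\varphi)$ recognizes
$\mathcal{L}(\varphi)$, and it has $2^k \leq 2^n$ pairs. A state consists of
$2^{k+1}$ pairs of equivalence classes, and there are at most $2^{2^{n+m}}$
classes. The number of states is therefore at most
\[
\bigl(2^{2^{n+m}}\bigr)^{2^{k+2}} = 2^{2^{n+m+k+2}} \leq 2^{2^{2n+m+2}}. \qedhere
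\]
\end{proof}

The sharper count for reachable states uses the fact that, after a given prefix,
the other claims determine the claims about the past.

\begin{proof}[Proof of Proposition~\ref{prop:past}]
Let $E$ be the set of propositions and future formulae in $\sff(\varphi)$, so
that $|E| \leq n$. Let $\langle \eta, \zeta \rangle$ be the state of
$\mathcal{C}_{\chi,j}$ after reading $\sigma_0, \dots, \sigma_{t-1}$. We claim
that two valuations in $\sem{\eta}$ that agree on $E$ are equal.

By~\eqref{eq:af}, each of them is the last element of a sequence
$v_0 \step{\sigma_0} \cdots \step{\sigma_{t-1}} v_t$ with
$v_0 \in \sem{\init}$. We show, by induction along the enumeration, that the two
sequences agree on every $\theta \in \sff(\varphi)$ at all positions. They agree
on the operands of $\theta$ by the inductive hypothesis. If $\theta \in E$, they
agree on $\theta$ at position $t$ by assumption, and the letters and the local
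conditions determine its values at $t-1, \dots, 0$ in turn. If $\theta$ is a
past formula, $\init$ determines its value at $0$, and the local conditions
determine its values at $1, \dots, t$ in turn. This proves the claim.

Thus $\sem{\eta}$ is the graph of a partial function from the at most $2^n$
assignments to $E$ into the at most $2^m$ assignments to the past formulae.
There are at most $(2^m+1)^{2^n} \leq 2^{(m+1)2^n}$ such functions. Given
$\eta$, inclusion~\eqref{eq:inv} leaves at most $2^{2^n}$ choices for $\zeta$.
So each of the $2^{k+1} \leq 2^{n+1}$ factors of $\mathcal{A}(\varphi)$ has at
most $2^{(m+2)2^n}$ reachable states, and the bound follows.
\end{proof}

\section{Deferred Proofs}

\subsection{Section~\ref{sec:labellings}}

\begin{proof}[Proof of Lemma~\ref{lem:first}]
The operands of $\theta$, if any, are Boolean combinations of earlier formulae,
so $\lambda$ and $\tau$ agree on them at all positions. In any labelling, the
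values of a proposition are determined by $w$, those of $\X\psi$ and $\Y\psi$ by
the values of $\psi$, and those of $\psi \Si \xi$ by the values of $\psi$ and
$\xi$, by induction on the position. For the two past operators, $\init$
supplies the value at position $0$. Hence $\theta$ is of the form $\psi \U \xi$.

Both $x_t = \lambda_t(\theta)$ and $x_t = \tau_t(\theta)$ satisfy the recurrence
\[
x_t = \tau_t(\xi) \lor (\tau_t(\psi) \land x_{t+1}).
\]
If the two solutions differ at $t$, then $\tau_t(\xi) = 0$ and they also differ
at $t+1$. They do differ at some position $r$, so for all $t \geq r$ they differ
at $t$ and $(w,t) \not\models \xi$. By the semantics of $\mathbf{U}$, we get
$\tau_t(\theta) = 0$ for all $t \geq r$, and therefore $\lambda_t(\theta) = 1$
for all $t \geq r$.
\end{proof}

\subsection{Section~\ref{sec:ranks}}

\begin{proof}[Proof of Lemma~\ref{lem:rank}]
By Lemma~\ref{lem:first}, there is an $i$ such that $\lambda$ and $\tau$ agree
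on $\theta_1, \dots, \theta_{i-1}$ everywhere, while $\lambda_t(\theta_i) = 1$
and $\tau_t(\theta_i) = 0$ for all sufficiently large $t$. Comparing binary
expansions gives $\rank(\lambda_t) \geq \rank(\tau_t) + 1$ for these $t$. Taking
the limit superior gives $\rank(\lambda) \geq \rank(\tau) + 1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decomposition}]
Let $\tau$ be the true labelling of $w$. Suppose that $w \models \varphi$, and
let $j = \rank(\tau)$. Then $\tau$ witnesses $w \in L_{\varphi,j}$. A labelling
$\lambda$ with $\lambda_0(\neg\varphi) = 1$ differs from $\tau$, so its rank
exceeds $j$ by Lemma~\ref{lem:rank}. Hence $w \notin L_{\neg\varphi,j}$.

Suppose that $w \not\models \varphi$, and let $j$ be such that
$w \in L_{\varphi,j}$, with witness $\lambda$. Then $\lambda \neq \tau$, so
$\rank(\tau) < \rank(\lambda) \leq j$. Hence $\tau$ witnesses
$w \in L_{\neg\varphi,j}$, and $w$ lies in no term of the union.
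\end{proof}

\subsection{Section~\ref{sec:dra}}

\begin{proof}[Proof of Lemma~\ref{lem:dca}]
Let $\langle \eta_t, \zeta_t \rangle$, for $t \geq 0$, be the run of
$\mathcal{C}_{\chi,j}$ on $w$.

Suppose that $w \in L_{\chi,j}$, with witness $\lambda$, and choose $r$ such
that $\lambda_t \in \sem{\beta_j}$ for all $t \geq r$. By~\eqref{eq:af} and
induction, $\lambda_t \in \sem{\eta_t}$ for all $t$. If there is no $s \geq r$
with $\zeta_s \sim \bot$, the run is accepting. Otherwise, take such an $s$.
Then $\zeta_{s+1} \sim \eta_{s+1} \land \beta_j$, so
$\lambda_{s+1} \in \sem{\zeta_{s+1}}$. By~\eqref{eq:af} and induction,
$\lambda_t \in \sem{\zeta_t}$ for all $t > s$. No rejecting state occurs after
position $s$, and again the run is accepting.

Conversely, suppose that $\zeta_t \not\sim \bot$ for all $t \geq r$. Let
$D_t = \sem{\eta_t}$ for $t < r$ and $D_t = \sem{\zeta_t}$ for $t \geq r$.
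By~\eqref{eq:inv}, $D_t \subseteq \sem{\eta_t}$ for all $t$. For every
$v' \in D_{t+1}$ there is a $v \in D_t$ with $v \step{\sigma_t} v'$. This
follows from~\eqref{eq:af}, applied to $\eta_{t+1} \sim \af(\eta_t,\sigma_t)$ if
$t < r$, and to $\zeta_{t+1} \sim \af(\zeta_t,\sigma_t) \land \beta_j$ if
$t \geq r$. Since $D_t \neq \varnothing$ for all $t \geq r$, there are
arbitrarily long sequences
\[
v_0 \step{\sigma_0} v_1 \step{\sigma_1} \cdots \step{\sigma_{t-1}} v_t
\qquad \text{with } v_s \in D_s \text{ for all } s \leq t.
\]
Together with the empty sequence, they form a finitely branching tree under the
prefix order. By K\"onig's lemma, there is an infinite such sequence $\lambda$.
It starts in $D_0 \subseteq \sem{\init \land \chi}$, so it is a labelling of $w$
with $\lambda_0(\chi) = 1$. By~\eqref{eq:inv}, $\lambda_t \in \sem{\beta_j}$ for
all $t \geq r$, so $\rank(\lambda) \leq j$. Hence $w \in L_{\chi,j}$.
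\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rabin}]
By Lemma~\ref{lem:dca}, the run on $w$ visits $A_j$ finitely often iff
$w \in L_{\varphi,j}$, and it visits $B_j$ infinitely often iff
$w \notin L_{\neg\varphi,j}$. By Theorem~\ref{thm:decomposition}, both hold for
some $j$ iff $w \models \varphi$.
\end{proof}

This completes the proof of the main result. It remains to define the parity
condition.

\begin{proof}[Proof of Corollary~\ref{cor:parity}]
Give each state $q$ the priority
\[
\max\bigl(\{1\} \cup \{2j+3 \mid q \in A_j\} \cup \{2j+2 \mid q \in B_j\}\bigr),
\]
which lies between $1$ and $2^{k+1}+1$. Fix a word. The languages $L_{\chi,j}$
increase with $j$. By Lemma~\ref{lem:dca}, there are thus $a, b \in [0,2^k]$
such that the run visits $A_j$ infinitely often iff $j < a$, and $B_j$
infinitely often iff $j < b$. The Rabin condition holds iff $a < b$. The largest
priority seen infinitely often is $\max(2a+1, 2b)$, which is even iff $a < b$.
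\end{proof}

\end{document}
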